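\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\begin{document}
\begin{frontmatter}

\title{EXACT ANTIFERROMAGNETIC THRESHOLDS IN CHAOTIC MAP LATTICES WITH A CONSERVATION LAW}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The antiferromagnetic and superantiferromagnetic phases seen in simulations of chaotic map
lattices with conserved dynamics are proved to exist, also on the infinite lattice, and their
existence thresholds are computed exactly. With four neighbors, checkerboard order starts at the
coupling $g=1/8$, and above this value its amplitude diverges logarithmically in time. At strong
coupling this order is reached from random initial conditions. With eight neighbors, stripes start
at $g=67/684$, and at larger couplings stable striped states with two and with four peaks coexist.
\end{abstract}
\end{frontmatter}

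\section{Introduction}

Coupled map lattices (CMLs) are among the simplest deterministic systems in which local chaos
coexists with order at large scales. Most of what is known about their ordered phases comes from
simulations. For the Ising-like transition found by Miller and Huse \cite{MH}, rigorous
counterparts have been obtained with maps or couplings designed to emulate probabilistic cellular
automata \cite{GM,BKe,dM}. These models have no conserved quantity.

Analytical results in the presence of a conservation law are fewer. Grigoriev and Cross \cite{GC}
found the linear stability regions of the uniform and period-two zig-zag states of a conserved
chain. Bricmont and Kupiainen \cite{BKu} proved diffusion of a conserved energy at weak coupling.
For the scheme of Oono and Puri \cite{OP} and related discretizations of the Cahn-Hilliard
equation, lattice-scale oscillations and the stability conditions that avoid them have been
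studied as a numerical issue \cite{RED,TM,Sev}. The approach to checkerboard patterns in CMLs has
recently been examined by simulation \cite{WG}.

Kockelkoren and Chat\'e \cite{KC} combined the Oono-Puri scheme with chaotic maps. The work
closest to the present one is that of Angelini \cite{Ang}, who simulated this model and argued
that its conservative step acts as an antiferromagnetic coupling. With four neighbors he observed
antiferromagnetic (AF) order for $g\gtrsim0.128$, with a probability distribution function (PDF)
of the site variables made of two narrow peaks. With eight neighbors he observed striped, or
superantiferromagnetic (SAF), order for $0.11\lesssim g\lesssim0.13$, and four peaks at $g=0.20$.
He left open whether the PDF finally returns to two peaks at strong coupling, and what the role of
the mobility is.

The aim of this paper is to establish these phases rigorously, for the same map and the same
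parameters. It will be shown that persistent AF and SAF order begin exactly at $g=1/8$ and
$g=67/684$, where the non-conserved lattice cannot sustain them. For four neighbors the effective
coupling is an explicit operator, which becomes positive after enough diffusion steps. This gives
a non-perturbative proof of order, together with the exact long time behaviour. For eight
neighbors, stable stripes are found up to $g\simeq0.355$, and a four-peak state is shown to be
stable in an interval containing $g=0.20$.

\section{The model}

We consider bounded real configurations $x$ on $\mathbb Z^2$, with the supremum norm $\|\cdot\|$.
A \emph{finite lattice} is an $L\times L$ torus with $L$ even. It corresponds to periodic
configurations, so that estimates on $\mathbb Z^2$ hold uniformly in $L$. Let $A$ be the average
over the $\mathcal N=4$ or $8$ neighbors, and put $\Delta=I-A$ and $\gamma=\mathcal Ng$. The
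dynamics is
\begin{equation}
\mathcal F(x)=(I-\gamma\Delta)f(x),\qquad
x^{t+1}=x^t+\nu\Delta\big(\mathcal F(x^t)-x^t\big), \label{dyn}
\end{equation}
where $f$ acts site by site. On a finite lattice it conserves $M=\sum_ix_i$. The model of
\cite{KC,Ang} has mobility $\nu=1$, and this value is understood unless $\nu$ is mentioned. As in
\cite{Ang}, $f$ is odd and
\begin{equation}
f(u)=\mu u\quad(0\le u\le\tfrac13),\qquad f(u)=c_fe^{-\alpha u}\quad(u\ge\tfrac13),\qquad
c_f=\tfrac\mu3e^{\alpha/3},
\end{equation}
with $\mu=1.9$ and $\alpha=6$. The spins are $\sigma_i^t={\rm sgn}\,x_i^t$. The letters $c,C$
denote positive constants that may change from line to line.

Let $\varepsilon_i=(-1)^{i_1+i_2}$. A configuration is \emph{ordered} if its spin pattern $\eta$
is $\pm\varepsilon$ for $\mathcal N=4$, or one of $\pm(-1)^{i_1}$, $\pm(-1)^{i_2}$ for
$\mathcal N=8$. These patterns satisfy $\Delta\eta=\ell_*\eta$, with $\ell_*=2$ and $\ell_*=3/2$
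respectively. On a finite lattice, since $\Delta$ is symmetric,
\begin{equation}
\sum_i\eta_ix_i^{t+1}=-\sum_i\eta_ih(x_i^t),\qquad h(u)=(r-1)u+\beta f(u), \label{sum}
\end{equation}
where $r=\nu\ell_*$ and $\beta=r(\gamma\ell_*-1)$. This identity bounds from below the coupling
at which order can appear. Define
\begin{equation}
g_-=\frac{1}{\mathcal N\ell_*}\Big(1-\frac1\mu\Big),\qquad
g_c=\frac1{\mathcal N\ell_*}\Big(1+\frac{2-r}{r\mu}\Big). \label{gc}
\end{equation}

\begin{prop}\label{below}
Let $0<r\le2$ and $g_-<g<g_c$. On a finite lattice, an orbit that is ordered at all large times
converges to $x=0$. In particular, no orbit with $M\ne0$ remains ordered.
\end{prop}

\begin{pf}
The condition on $g$ says that $|r-1+\beta\mu|<1$. Since $0<f(u)/u\le\mu$, it follows that
$|h(u)|<|u|$ for $u\ne0$. Since $f$ is linear near $0$, on each bounded interval
$|h(u)|\le\theta|u|$ with $\theta<1$. If $x^{t+1}$ is ordered, (\ref{sum}) gives
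$\sum|x_i^{t+1}|\le\sum|h(x_i^t)|$. The orbit is therefore bounded, and then it decays
geometrically. \qed
\end{pf}

For $\nu=1$, eq.~(\ref{gc}) gives
\begin{equation}
g_c=\frac18\quad(\mathcal N=4),\qquad
g_c=\frac1{12}\Big(1+\frac1{3\mu}\Big)=\frac{67}{684}\simeq0.098\quad(\mathcal N=8).
\end{equation}
The next two sections show that both values are sharp. The weak couplings $g\le g_-$, where
$g_-\simeq0.059$ and $0.039$ respectively, are not considered here.

The same proof applies to the non-conserved lattice $x^{t+1}=\mathcal F(x^t)$, with
$h=(\gamma\ell_*-1)f$. There, ordered orbits decay to zero up to
$g=(1+1/\mu)/(\mathcal N\ell_*)$, that is up to $0.191$ and $0.127$. Any order that persists
between $g_c$ and these values is thus due to the conservative step.

\section{Nearest neighbors analysis}

Let $\mathcal N=4$ and $y_i^t=(-1)^t\varepsilon_ix_i^t$. Multiplication by $\varepsilon$
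anticommutes with $A$, and $f$ is odd. Hence (\ref{dyn}) becomes
\begin{equation}
y^{t+1}=Ay^t+Bf(y^t),\qquad B=\gamma(I+A)^2-(I+A). \label{y}
\end{equation}
The operator $B$ is the effective AF coupling. Its rows sum to $\kappa=16g-2$, which is positive
for $g>1/8$. For these couplings define
\begin{equation}
c_n=\max\Big\{0,\;1-\gamma-\gamma\Big(\frac{n+1}{n+2}\Big)^2\Big\},\qquad H=\sum_{n\ge0}c_n .
\end{equation}
Only finitely many $c_n$ are non-zero, because $\gamma>1/2$. For $g\ge1/5$ one has $H=0$.

\begin{thm}\label{AF}
Let $g>1/8$, and let $x^0$ be bounded with $b=\inf_i\varepsilon_ix_i^0-H\mu/3>0$.

{\rm(i)} For all $i$ and $t$, $\sigma_i^t=(-1)^t\varepsilon_i$ and $|x_i^t|\ge b$.

{\rm(ii)} The difference $|x_i^t|-\alpha^{-1}\log(1+t)$ is bounded uniformly in $i$ and $t$.

{\rm(iii)} On a finite lattice, with $\rho=M/L^2$,
\begin{equation}
x_i^t=\rho+\frac{(-1)^t\varepsilon_i}{\alpha}
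\log\big[\alpha\kappa c_f\cosh(\alpha\rho)\,t\big]+o(1). \label{law}
\end{equation}
On $\mathbb Z^2$, let the $\varepsilon_ix_i^0$ be independent, with laws that depend only on
$\varepsilon_i$ and have compact support in $(H\mu/3,\infty)$. Then (\ref{law}) holds in mean,
uniformly in $i$, with $\rho$ the average of the two sublattice expectations of $x^0$.
\end{thm}

The fluctuations of $x^0$ need not be small. For $g\ge1/5$ the theorem covers every AF
configuration of a finite lattice.

\begin{pf}
\emph{Positivity.} The kernel of $A^n$ is $p_n(j_1+j_2)\,p_n(j_1-j_2)$, where
$p_n(2k-n)=2^{-n}\binom nk$. For $0\le k\le n$,
\[
\frac{p_{n+2}(2k-n)}{p_n(2k-n)}=\frac{(n+1)(n+2)}{4(k+1)(n-k+1)}\ge\frac{n+1}{n+2}.
\]
Since $B=(\gamma-1)I+(2\gamma-1)A+\gamma A^2$, we obtain, entry by entry,
\begin{equation}
A^{n+2}\ge\Big(\frac{n+1}{n+2}\Big)^2A^n,\qquad A^nB\ge(2\gamma-1)A^{n+1}-c_nA^n. \label{pos}
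\end{equation}
Iterating (\ref{y}) gives
\begin{equation}
y^t=A^ty^0+\sum_{n=0}^{t-1}A^nBf(y^{t-1-n}). \label{duh}
\end{equation}
If $y^s\ge b$ for all $s<t$, then $0\le f(y^s)\le\mu/3$, and (\ref{pos}) yields
$y^t\ge\inf y^0-H\mu/3=b$. This proves (i) by induction.

\emph{Growth.} Fix $n$ with $c_n=0$ and put $z^t=A^ny^t$. For $u\ge b$ we have
$f(u)\ge ce^{-\alpha u}$. By (\ref{pos}) and Jensen's inequality,
\[
z^{t+1}\ge Az^t+(2\gamma-1)A^{n+1}f(y^t)\ge Az^t+c\,e^{-\alpha Az^t}.
\]
Therefore $e^{\alpha z^{t+1}}\ge e^{\alpha Az^t}+\alpha c$, and $\inf_ie^{\alpha z_i^t}$ grows at
least linearly. Moreover $\|y^{t+n}-z^t\|\le n\|B\|\mu/3$. Hence
\begin{equation}
y^t\ge\alpha^{-1}\log(1+t)-C,\qquad \|f(y^t)\|\le C/(1+t). \label{low}
\end{equation}

\emph{Smoothing.} Let $\nabla$ be a difference along one of the diagonals $(1,\pm1)$. The product
form of the kernel gives $\|\nabla A^n\|\le2\max p_n\le C(1+n)^{-1/2}$. From (\ref{duh}) and
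(\ref{low}),
\begin{equation}
\|\nabla y^t\|\le C\delta_t,\qquad \delta_t=(1+t)^{-1/2}\log(2+t). \label{grad}
\end{equation}
Put $v=(I+A)y/2$ and $m=(I-A)y/2$, so that $y=v+m$ and $Ay=v-m$. As $A^n$ and $A^{n+2}$ are
stochastic, (\ref{pos}) implies $\|A^n(I-A^2)\|\le4/(n+2)$. The operator $(I-A)B$ contains the
factor $I-A^2$. Thus (\ref{duh}) and (\ref{low}) give $\|m^t-A^tm^0\|\to0$, that is
\begin{equation}
\|(-1)^t\varepsilon m^t-\rho^t\|\to0,\qquad \rho^t=\tfrac12A^t(I+A)x^0. \label{mag}
\end{equation}
In particular $m^t$ is bounded. In both cases of (iii), $\sup_i\mathbb E|\rho_i^t-\rho|\to0$. On
a finite lattice this holds because the eigenvalues $\pm1$ of $A$ are simple. For random data,
$\rho^t_i$ has mean $\rho$ and variance $O(1/t)$.

\emph{Asymptotics.} The finite range operator $(I+A)B/2$ has total weight $\kappa/2$ on even
displacements and $\kappa/2$ on odd ones. By (\ref{grad}), within its range $y_j^t$ equals $y_i^t$
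or $(Ay^t)_i$, according to the parity of $j-i$, up to $O(\delta_t)$. Also
$Av^t-v^t=(A^2-I)y^t/2=O(\delta_t)$. By (\ref{low}), for large $t$ all these values lie in the
exponential tail of $f$, where $|f'|\le C/t$. Therefore
\[
v^{t+1}=Av^t+\kappa c_f\cosh(\alpha m^t)\,e^{-\alpha Av^t}+O(\delta_t/t).
\]
Let $u^t=v^t-\alpha^{-1}\log[\alpha\kappa c_f\cosh(\alpha\rho)t]$, taking $\rho=0$ for the proof
of (ii). With the bounded field $W^t=\cosh(\alpha m^t)/\cosh(\alpha\rho)$,
\begin{equation}
u^{t+1}=Au^t+\frac{W^te^{-\alpha Au^t}-1}{\alpha t}+O(\delta_t/t). \label{u}
\end{equation}
By (\ref{low}), $u^t\ge-C$. Choose $U_*\ge0$ with $W^t\le e^{\alpha U_*}$. For large $t$ the
function $U+(e^{\alpha(U_*-U)}-1)/(\alpha t)$ is increasing on $[-C,\infty)$ and fixes $U_*$, so
it is at most $\max(U,U_*)$. Since $\sum\delta_t/t<\infty$, $u^t$ is bounded above as well. This
proves (ii).

On a bounded interval, $(e^{-\alpha U}-1)/\alpha=-\theta U$ with $\theta$ between two positive
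constants. Put $e_t=\sup_i\mathbb E|u_i^t|$. Eqs.~(\ref{mag}) and (\ref{u}) give
$e_{t+1}\le(1-c/t)e_t+o(1/t)$, whence $e_t\to0$. Together with (\ref{mag}), this is (\ref{law}).
\qed
\end{pf}

The two peaks of the PDF thus become arbitrarily narrow, but they never stop moving apart.

On a finite lattice this describes \emph{all} orbits that remain ordered for $g>1/8$, up to the
choice of $\pm\varepsilon$. Indeed, along such an orbit (\ref{sum}) reads
$\sum|x_i^{t+1}|=\sum|x_i^t|+\kappa\sum|f(x_i^t)|$, which excludes boundedness. On the other hand
$M$ is conserved, and the component of $x^t$ orthogonal to $1$ and $\varepsilon$ is bounded,
because $A$ contracts it and $f$ is bounded. An unbounded orbit therefore acquires an arbitrarily
large component along $\varepsilon$, and Theorem \ref{AF} applies from then on. In particular, no
stationary distribution is supported on AF configurations.

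At $g=1/8$ the modulus of the component along $\varepsilon$ is conserved, so an open set of orbits
remains ordered and bounded. With Proposition \ref{below}, the threshold is exactly $1/8$.

Part (i) uses only that $f$ is odd, bounded and non-negative on $(0,\infty)$, with $\sup f$ in
place of $\mu/3$. It also extends to every bipartite $\mathcal N$-regular graph with
$\mathcal N\ge2$ and $g>1/(2\mathcal N)$, hence to every dimension. For $\gamma\ge1$ one has
$B\ge0$. For $1/2<\gamma<1$ put $\vartheta=(1-\gamma)/\gamma<1$, and write
$A^2=\mathcal N^{-1}I+(1-\mathcal N^{-1})K$ with $K$ stochastic. Then $A^{2n}=\sum_kb_{n,k}K^k$
with binomial weights, and
\[
\frac{b_{n+1,k}}{b_{n,k}}=\frac{n+1}{\mathcal N(n+1-k)}.
\]
This ratio is below $\vartheta$ only when $n+1-k>(n+1)/(\mathcal N\vartheta)$, a binomial tail of
exponentially small weight. The negative parts of $A^nB\ge\gamma A^n(A^2-\vartheta I)$ therefore
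have summable norms, and their sum replaces $H$.

We now return to the square lattice and consider initial conditions without any staggered bias.

\begin{thm}\label{random}
Let the $x_i^0$ be independent, with a common density that is even, bounded and compactly
supported.

{\rm(i)} On each finite lattice, the probability that the orbit becomes and remains AF ordered
tends to $1$ as $g\to\infty$.

{\rm(ii)} On $\mathbb Z^2$, let $g,t\to\infty$ with $t^4\log g/g\to0$, and let $j/\sqrt t\to u$.
Then
\begin{equation}
\varepsilon_j\langle\sigma_0^t\sigma_j^t\rangle\to\frac2\pi\arcsin e^{-|u|^2/2}. \label{ojk}
\end{equation}
\end{thm}

\begin{pf}
Put $Y^s=A^{s-1}(I+A)^2f(y^0)$, so that $\|y^1-\gamma Y^1\|\le C$ uniformly in $\gamma$. Fix $i$
and $t\le\gamma$. Consider the event that $\gamma|Y_l^s|\ge(4/\alpha)\log\gamma$ throughout the
cone $1\le s\le t$, $|l-i|_1\le2(t-s)$.

On this event, for large $\gamma$, we have $|y_l^s-\gamma Y_l^s|\le C+s/\gamma$ in the cone.
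Indeed, this bound at time $s$ gives $|f(y_l^s)|\le c_f\gamma^{-3}$. Since $\|B\|\le4\gamma$, the
bound at time $s+1$ follows from (\ref{y}). Hence $y_i^t$ and $Y_i^t$ have the same sign.

The variables $f(y_l^0)$ are independent, symmetric and bounded, and have a bounded density. The
coefficient of $f(y_l^0)$ in $Y_l^s$ is at least $c/s$, so the density of $Y_l^s$ is at most $Cs$.
The cone has $O(t^3)$ points, and therefore
\begin{equation}
{\rm Prob}\big({\rm sgn}\,y_i^t\ne{\rm sgn}\,Y_i^t\big)\le Ct^4\log\gamma/\gamma. \label{err}
\end{equation}

On a finite lattice $Y^t$ converges to $4L^{-2}\sum_lf(y_l^0)$, which is almost surely non-zero.
Choose $t$ so that all $Y_i^t$ have the same sign with probability close to one, and then let
$g\to\infty$. Statement (i) follows from (\ref{err}) and Theorem \ref{AF} with $H=0$.

On $\mathbb Z^2$ the covariance of $Y_0^t$ and $Y_j^t$ is proportional to
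$\int q^{2t-2}(1+q)^4e^{ik\cdot j}dk$, where $q=(\cos k_1+\cos k_2)/2$. The integral is dominated
by $k\simeq0$, where $q^{2t}\simeq e^{-t|k|^2/2}$. Thus the variance is of order $1/t$, and the
correlation coefficient tends to $e^{-|u|^2/2}$. Each coefficient in $Y^t$ is $O(1/t)$, so by
Lindeberg's theorem the normalized pair has a Gaussian limit. The arcsine formula for Gaussian
signs and (\ref{err}) give (\ref{ojk}). \qed
\end{pf}

Eq.~(\ref{ojk}) is the scaling function of Ohta, Jasnow and Kawasaki \cite{OJK} for non-conserved
ordering. In this time window the AF domains grow as $t^{1/2}$, although the dynamics is
conservative.

The logarithmic law is specific to $\nu=1$. For $r<2$ and $g>g_c$, the equation
$(2-r)a=\beta f(a)$ has a unique positive root, and $a>1/3$. It gives the orbit
$x^t=(-1)^ta\eta$. As $f'$ is even, the linearization is translation invariant. A mode on which
$\Delta=\ell\in[0,\ell_*]$ has the multiplier
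\begin{equation}
\Lambda(\ell)=1-\nu\ell\,(1+\omega-\omega\gamma\ell),\qquad\omega=\alpha f(a). \label{mult}
\end{equation}
Take $\mathcal N=4$, $g>1/8$ and $\nu\uparrow1$. Then $a\to\infty$ and $\omega\to0$, so $\Lambda$
decreases from $1$ to $\Lambda(2)=1-2\nu+\nu\kappa\omega>-1$. A mobility slightly below $1$
therefore gives a linearly stable AF orbit of finite amplitude. For $\nu>1$, (\ref{sum}) shows that
large checkerboards grow exponentially.

\section{Nearest and next to nearest neighbors analysis}

Let $\mathcal N=8$ and $\eta_i=(-1)^{i_1}$. Consider the configurations $x_i=\eta_ia_i$ in which
$a_i$ depends only on $\varepsilon_i$. They form the plane spanned by the vertical and horizontal
stripes. This plane is preserved by $f$, and $\Delta=3/2$ on it. The dynamics in the plane is
therefore $x_i\mapsto-h(x_i)$, with
\begin{equation}
h(u)=\tfrac12u+\beta f(u),\qquad g=\tfrac1{12}+\tfrac\beta{18}.
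\end{equation}
The amplitudes of the two sublattices evolve \emph{independently}. This recalls the decoupling of
sublattices in frustrated square antiferromagnets \cite{Hen}.

For $g>g_c$, $h$ has a fixed point $a>1/3$, which increases with $g$. It reaches $1/2$ at
\[
g_1=\frac1{12}\Big(1+\frac e{2\mu}\Big)\simeq0.143 .
\]
For $g>g_1$, $h$ has a two-cycle, given in terms of a parameter $w>0$ by
\begin{equation}
a_\pm=\frac{3w\coth w\pm w}{6},\qquad
\beta=\frac3{4\mu}\,\frac w{\sinh w}\,e^{3w\coth w-2}. \label{cycle}
\end{equation}
Indeed $a_->1/3$, because $w\coth w>\max(1,w)$, and substitution gives
\begin{equation}
\alpha\beta f(a_\mp)=S\pm D=\alpha(a_\pm-\tfrac12a_\mp),\qquad
S=\tfrac32w\coth w,\quad D=\tfrac32w. \label{SD}
\end{equation}
The logarithmic derivative of $\beta$ is $1/w+2\coth w-3w/\sinh^2w>0$. Hence (\ref{cycle}) defines
a function $g(w)$ that increases from $g_1$ to infinity. The multiplier of the cycle is
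\begin{equation}
(S-\tfrac12)^2-D^2=\frac{9w^2}{4\sinh^2w}-\frac32w\coth w+\frac14. \label{P1}
\end{equation}
It decreases from $1$ and equals $-1$ at a single point $w_*\simeq1.444$. At $w=3/2$ it is below
$-1.1$, so $w_*<3/2$. Put $g_2=g(1)\simeq0.213$ and $g_3=g(w_*)\simeq0.355$.

We thus have three orbits $X^t$ of period two, all with spins $(-1)^t\eta$:
\begin{itemize}
\item orbit I, with amplitude $a$ on both sublattices;
\item orbit II, with both sublattices following the two-cycle in phase;
\item orbit III, with the sublattices following it in opposite phases.
\end{itemize}
At each time the PDFs of I and II have two peaks. The PDF of III has four, at $\pm a_-$ and
$\pm a_+$.

An orbit is called \emph{stable} if there are $\delta_0,C>0$ such that, on $\mathbb Z^2$,
$\|x^0-X^0\|=\delta\le\delta_0$ implies $\|x^t-X^t\|\le C\delta$ for all $t$. The perturbation may
thus affect every site, and for small $\delta$ the spins remain perfectly striped.

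\begin{thm}\label{SAF}
Orbit {\rm I} is stable for $g_c<g<g_1$ and linearly unstable for $g>g_1$. Orbit {\rm II} is stable
for $g_1<g<g_3$ and linearly unstable for $g>g_3$. Orbit {\rm III} is stable for $g_1<g\le g_2$.
\end{thm}

The linearized step is $J_t=A+Qf'(X^t)$, with $Q=\Delta(I-\gamma\Delta)$. The product $J=J_1J_0$
commutes with the translations $T_j$, $j\in2\mathbb Z^2$. For each $k\in[-\pi/2,\pi/2]^2$ it acts
on the four waves $k+\{0,\pi\}^2$. We first verify the following condition, and then show that it
implies stability.

\begin{quote}
(S) The eigenvalues of $J$ at $k$ have modulus at most $1-c|k|^2$. At $k=0$ the eigenvalue $1$ is
simple and the others have modulus less than $1$.
\end{quote}

The symbol of $A$ is $q=(\cos k_1+\cos k_2+2\cos k_1\cos k_2)/4$. Thus $\ell=1-q$ ranges over
$[0,3/2]$, and it vanishes only at $k=0$, quadratically.

\emph{Orbit I.} Here $\beta\omega=3a$, $\omega\le3.8$ and $\gamma=(4\beta+6)/9$. For $a<1/2$,
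\[
1+\omega-\omega\gamma\ell\ge1-\tfrac23\beta\omega=1-2a>0,
\]
so (\ref{mult}) gives $\Lambda\le1-c\ell$. Next,
\[
8\omega\gamma=\tfrac19(96a+48\omega)>\tfrac19(32+48\omega)>(1+\omega)^2 .
\]
By convexity, the last inequality need only be checked at $\omega=0$ and $\omega=3.8$. Therefore
$\Lambda\ge1-(1+\omega)^2/(4\omega\gamma)>-1$, and (S) holds. For $a>1/2$ one has
$\Lambda(3/2)=3a-1/2>1$.

For the other two orbits put
\[
z=\tfrac23\ell\in[0,1],\qquad \tau=\frac3{2\beta}<\frac{2\mu}e<\frac75,\qquad
\xi=(1+\tau)(1-z),\qquad s=S-\tfrac32>0 .
\]
Then $q=1-3z/2$, and the symbol of $-Q$ is $\beta p$, with
\begin{equation}
p=z^2-\tau z(1-z)=z(1-\xi).
\end{equation}
We shall use
\begin{equation}
\lambda=q+Sp=1-z(S\xi-s),\qquad\lambda^\pm=q+(S\pm D)p .
\end{equation}
The inequality $w\coth w\le1+w^2/3$ and the definition of $\lambda$ give
\begin{equation}
D^2\ge\tfrac92s,\qquad 1-\tfrac35S\le\lambda\le1+s. \label{b1}
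\end{equation}
Moreover, if $p\ge0$ and $S-D\ge2/5$, then
\begin{equation}
\lambda^-\ge1-2.06z+0.96z^2\ge-\tfrac1{10}. \label{b2}
\end{equation}

\emph{Orbit II.} By (\ref{SD}), the eigenvalues of $J$ are
$P(z)=\lambda^+\lambda^-=\lambda^2-D^2p^2$. One has $P(0)=1$ and $P'(0)<0$, and $P(1)$ is the
multiplier (\ref{P1}). This gives instability for $w>w_*$. Let $w<w_*$, so that $s\le1$,
$S\le5/2$ and $\lambda\ge-1/2$. We must show that $|P|<1$ for $z>0$.

If $\lambda<1$, then $P\le\lambda^2<1$. If $\lambda\ge1$, put $\theta=S\xi/s\in[0,1]$ and
$Y=1-2\theta/5$. Then $z\ge1-\xi\ge Y\ge3/5$, and $Y^{5/2}\ge1-\theta$ by Bernoulli's inequality.
From (\ref{b1}),
\[
\lambda^2-1\le3sz(1-\theta)\le3szY^{5/2}<\tfrac92szY^3\le D^2p^2 .
\]
Thus $P<1$ in all cases.

If $p\le0$, then $\gamma>1$ gives $0\le q\le1$ and $\beta p=\ell(\gamma\ell-1)\ge-1/4$. Since
$(S\pm D)/\beta\le3.8$, both $\lambda^\pm$ lie in $[-0.95,1]$, and $P>-1$.

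If $p>0$, we need only consider $\lambda^-<0<\lambda^+$. By convexity in $z$,
$\lambda^+(z)\le\lambda^+(1)\le17/4$. When $S-D\ge2/5$, (\ref{b2}) gives $P>-1$. When $S-D<2/5$,
we have $d\lambda^-/dz\le-\frac32+\frac25(2+\tau)<0$. Then $\lambda^-(z)\ge\lambda^-(1)$, and so
$P(z)\ge P(1)>-1$. This proves (S).

\emph{Orbit III.} Now $w\le1$. Consequently
\[
s\le\tfrac12,\qquad D\le\tfrac32,\qquad\tau>\tfrac12,\qquad
S-D=\frac{3w}{e^{2w}-1}>\tfrac25,\qquad-\tfrac15\le\lambda\le\tfrac32 .
\]
The factor $-\beta f'(X_i^t)=S\pm(-1)^tD\varepsilon_i$ couples the waves $k$ and $k+(\pi,\pi)$,
which we label $1$ and $2$. From the formula for $q$,
\[
3(q_2+\tfrac12)-(q_1+\tfrac12)=(1-\cos k_1)(1-\cos k_2)\ge0 .
\]
Since $\xi$ is proportional to $q+1/2$, this gives $\xi_1\le3\xi_2$, and by symmetry
$\xi_2\le3\xi_1$.

On each pair of waves $J_1=ZJ_0Z$, with $Z={\rm diag}(1,-1)$. Hence $J=(ZJ_0)^2$, where
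\[
ZJ_0=\begin{pmatrix}\lambda_1&\pm Dp_1\\ \mp Dp_2&-\lambda_2\end{pmatrix}.
\]
Its characteristic polynomial is $\chi(\zeta)=(\zeta-\lambda_1)(\zeta+\lambda_2)+D^2p_1p_2$. The
roots lie in the open unit disc if $\chi(0)<1$ and $\chi(\pm1)>0$.

If $p_1,p_2>0$, then $\chi(0)=-(\lambda_1^+\lambda_2^-+\lambda_1^-\lambda_2^+)/2\le0.3$, because
(\ref{b2}) gives $-0.1\le\lambda^-\le\lambda^+\le3$. Otherwise $p\ge-\tau/4$ gives
$\chi(0)\le0.3+\frac94(0.35)^2<1$.

Next, $\chi(-1)=z_2G_{12}$ and $\chi(1)=z_1G_{21}$, where
\[
G_{12}=(1+\lambda_1)(S\xi_2-s)+D^2p_1(1-\xi_2).
\]
By symmetry it suffices to show that $G_{12}>0$. This is evident if $S\xi_2>s$ and
$p_1(1-\xi_2)\ge0$. Three cases remain.

(a) $S\xi_2\le s$. Put $\theta=S\xi_2/s\in[0,1]$. Then $\xi_2\le\theta/4$, $\xi_1\le3\theta/4$
and $z_1\ge1-\theta/2$. Hence $p_1(1-\xi_2)\ge(1-3\theta/4)^2$, and
\[
G_{12}\ge s\Big[\tfrac92(1-\tfrac34\theta)^2-\tfrac52(1-\theta)\Big]
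=\frac s{32}\,(81\theta^2-136\theta+64)>0 .
\]

(b) $p_1>0$ and $\xi_2>1$. Then $1+\lambda_1>Sp_1$ and $S\xi_2-s>S(\xi_2-1)$. Since $S>D$, we get
$G_{12}>0$.

(c) $p_1<0$ and $\xi_2<1$. Put $\theta=\xi_1-1>0$. Then $\xi_2\ge(1+\theta)/3$, so
$S\xi_2-s\ge2\xi_2-\frac12\ge(1+4\theta)/6$ and $1-\xi_2\le2/3$. Also
$|p_1|=z_1\theta\le\theta(7-5\theta)/12$. Therefore
\[
G_{12}\ge\frac{2+8\theta}{15}-\frac{\theta(7-5\theta)}8=\frac{75\theta^2-41\theta+16}{120}>0 .
\]

Both roots thus lie in the open disc when $z_1z_2>0$. When $z_1=0$ one has $z_2=2/3$. One root is
then $1$, and the other lies in $(-1,1)$ because $\chi(-1)>0$ and $\chi(0)<1$. For small $z_1$,
the bound $\chi(1)\ge cz_1$ shows that the first root is at most $1-cz_1$. The case of small $z_2$
is symmetric. This proves (S).

\emph{From (S) to stability.} On a finite lattice, (S) gives asymptotic stability within the
hyperplane $M=0$ by linearization. On $\mathbb Z^2$ there is no spectral gap. We use diffusive
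smoothing in the supremum norm, as done for periodic waves in \cite{HRS,dR}, with the H\"older
seminorm of classical parabolic theory:
\[
[u]=\sup_{0\ne j\in2\mathbb Z^2}|j|^{-1/2}\|T_ju-u\| .
\]
The difference $u^t=x^t-X^t$ obeys $u^{t+1}=J_tu^t+QR^t$. The map $f$ is smooth near the values of
$X^t$. As long as $u^t$ is small, therefore, $\|R^t\|\le C\|u^t\|^2$ and
$[R^t]\le C\|u^t\|[u^t]$. Let $K_n$ denote either $J^{n-1}Q$ or $J^{n-1}J_1Q$. We claim that, for
$n\ge1$,
\begin{align}
\|J^nu\|+n^{1/4}[J^nu]&\le C\|u\|, \label{e1}\\
\|K_nR\|&\le Cn^{-3/4}[R]+Ce^{-cn}\|R\|, \label{e2}\\
\|(T_j-I)K_nR\|&\le C\big(\min(1,|j|n^{-1/2})\,n^{-3/4}+e^{-cn}|j|^{1/2}\big)[R]. \label{e3}
\end{align}

Represent an operator $K$ that commutes with the $T_j$ by the $4\times4$ matrix
$\hat K(k)_{ii'}=\sum_{l\equiv i'\,{\rm mod}\,2}K(i,l)e^{{\rm i}k\cdot(l-i)}$. The matrices
$\hat J_t$ and $\hat Q$ are analytic and even in $k$. So are, near $k=0$, the critical eigenvalue
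$\zeta(k)$ of $\hat J$ and its projector $\Pi(k)$. By the conservation law, the row $(1,1,1,1)$ is
fixed by $\hat J_t(0)$ and annihilates $\hat Q(0)$. Hence $\Pi\hat Q$ and $\Pi\hat J_1\hat Q$
vanish at $k=0$ and, being even, are $O(|k|^2)$.

Let $\phi$ be a smooth cutoff of small support, equal to $1$ near $k=0$. By (S),
$\hat J^n-\phi\zeta^n\Pi$ and its derivatives are exponentially small. This part gives the terms
$e^{-cn}$. The remaining symbols have the form $\phi\zeta^nE$, with $E$ smooth and $O(|k|^d)$. An
elementary difference $T_j-I$ raises $d$ by one.

Since $|\zeta|\le1-c|k|^2$ and $\nabla_k\zeta=O(|k|)$, such a symbol has $L^2$ norm
$O(n^{-(d+1)/2})$. The bound for its second derivatives is $n$ times larger. Parseval's identity
and the Cauchy-Schwarz inequality, with weight $1+|l-i|^2/n$, give for its kernel
\[
\sum_l(1+|l-i|)^\theta|K(i,l)|\le Cn^{(\theta-d)/2},\qquad\theta=0,\tfrac12 .
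\]
Taking $\theta=0$ and $d=0,1$ gives (\ref{e1}). For $d=2,3$ the symbol vanishes at $k=0$, so the
kernel annihilates $2\mathbb Z^2$-periodic configurations. At site $i$ we may then subtract from
$R$ the periodic configuration that agrees with it on the $2\times2$ cell of $i$. The remainder at
$l$ is at most $C(1+|l-i|)^{1/2}[R]$. Taking $\theta=1/2$, and writing $T_j-I$ as a sum of
$O(|j|)$ elementary differences, gives (\ref{e2}) and (\ref{e3}).

Finally, insert these bounds in
\[
u^{2N}=J^Nu^0+\sum_{n=1}^NJ^{n-1}\big(J_1QR^{2N-2n}+QR^{2N-2n+1}\big).
\]
Splitting the sums at $n=N/2$, one finds
\[
\sum_{n=1}^N\frac{n^{-3/4}}{(N+1-n)^{1/4}}\le C,\qquad
\sum_{n=1}^N\frac{\min(1,|j|n^{-1/2})\,n^{-3/4}}{(N+1-n)^{1/4}}\le\frac{C|j|^{1/2}}{N^{1/4}} .
\]
Odd times require only one more step of the dynamics. Thus
$U_T=\max_{t\le T}(\|u^t\|+(1+t)^{1/4}[u^t])$ satisfies $U_{T+1}\le C\delta+CU_T^2$ while it is
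small. For small $\delta$, induction gives $U_T\le2C\delta$ for all $T$. This completes the proof
of Theorem \ref{SAF}. \qed

At $g=0.20$, eq.~(\ref{cycle}) gives $a_-\simeq0.48$ and $a_+\simeq0.79$, and orbits II and III
are both stable. On every lattice, therefore, one open set of initial conditions keeps two peaks
forever, and another keeps four.

\section{Conclusions}

The AF and SAF phases of the conserved chaotic map lattice have been shown to exist, uniformly in
the lattice size, with sharp thresholds $1/8$ and $67/684$. Both lie below the couplings needed
without the conservative step, which confirms the mechanism proposed in \cite{Ang}. The two phases
differ in nature. The SAF states found here are stable periodic orbits, whereas the AF state has
no limiting PDF and follows the law (\ref{law}).

The possibility raised in \cite{Ang}, that the eight-neighbor PDF always ends with two peaks at
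strong coupling, is excluded for $g_1<g\le g_2$. In this interval four peaks can persist forever,
even without domain walls, because the two sublattices can oscillate in opposite phases.

The thresholds concern the existence of persistent perfect order. The larger values $0.128$ and
$0.11$ reported in \cite{Ang} concern its selection from unbiased random data. That selection has
been proved here only for four neighbors and in the limit of strong coupling. Its onset at
moderate $g$ remains to be derived.

Finally, eq.~(\ref{gc}) shows how a lower mobility delays the appearance of order. For four
neighbors the customary value $\nu=1$ is exactly the boundary between saturation and exponential
growth of the AF amplitude.

\end{document}
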